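\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{{\rm i}}
\newcommand{\gN}{\mathsf{N}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mult}{\operatorname{mult}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

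\begin{document}

\title[Catenoid limits without rigidity]{Catenoid limits of singly periodic minimal surfaces without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct singly periodic minimal surfaces with almost parallel Scherk ends from every isolated solution of the balance equations for catenoid necks, rigid or not. The directions of the ends are prescribed exactly, and they are allowed to be parallel. Unless these directions satisfy one of finitely many explicit quadratic equations, all solutions are isolated, and we count them. Hence every distribution of necks between the sheets occurs in an embedded surface. We also exhibit balanced configurations that are not limits of minimal surfaces, so the isolation hypothesis cannot be dropped.
\end{abstract}

This paper is about singly periodic minimal surfaces (SPMSs) with Scherk ends that look like $L+1$ parallel vertical planes joined by small catenoid necks. We ask which positions of the necks occur in the limit, and how many such surfaces there are.

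The SPMSs with Scherk ends and genus zero in the quotient are the saddle towers of Scherk and Karcher~\cite{Kar88}; this was proved by P\'erez and Traizet~\cite{PT07}. With four ends there are only Scherk's surfaces, by Meeks and Wolf~\cite{MW07}. Examples of higher genus were obtained by gluing saddle towers~\cite{Tra01,Che21} and by giving Scherk ends to Costa--Hoffman--Meeks surfaces~\cite{MRB06,HMR09}.

The closest earlier work is that of Chen, Connor and Li~\cite{CCL23}, which builds on Li's thesis~\cite{Li12} and on Traizet's technique of opening nodes~\cite{Tra02,Tra08}. They prove that a configuration of necks is the limit of a family of SPMSs if it is \emph{balanced} and \emph{rigid}, and that the surfaces are embedded if the slopes of the ends are strictly ordered. Both hypotheses have to be checked on each example. They do this for special distributions of the necks, in which, for instance, every second layer has a single neck, and they find some further balanced configurations numerically. We know of no later improvement of their theorem.

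\medskip

We improve it in three ways.

First, rigidity is replaced by the weaker condition that the configuration is an isolated solution of the balance equations. The strict ordering is replaced by the weak ordering, which is also necessary (Theorem~\ref{thm:main}). Parallel ends are a delicate matter in other gluing constructions~\cite{Che21}; here they cause no difficulty because the directions are prescribed exactly.

Second, we remove the need to find a configuration at all. For any numbers $n_1,\dots,n_L$ of necks in the layers, and any admissible slopes outside finitely many explicit quadrics, all balanced configurations are isolated, and their weighted number is
\begin{equation}\label{eq:D}
D(n)=\frac1{n_1}\prod_{l=2}^L\binom{n_{l-1}+n_l-1}{n_l}
\end{equation}
(Theorem~\ref{thm:count}). For example, for every $g$ there are at least $(2^{g+2}-2)/(g+2)$ embedded SPMSs of genus $g$ whose six ends have the same directions.

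Third, one would like to say that \emph{every} balanced configuration is a limit. We prove that balance is necessary, but that this statement is false, already for six ends and genus two (Theorem~\ref{thm:converse}). We do not decide in general which non-isolated configurations are limits.

\medskip

The reduction to finitely many equations follows the scheme of~\cite{Tra08,CCL23}. We carry it out again because we need its error terms and its converse. Topological arguments are a familiar substitute for the Implicit Function Theorem in gluing problems; the point here is that the force is holomorphic, so its local degree is positive. The count rests on the observation that balanced configurations are critical points of a master function in the sense of Varchenko~\cite{Var95}, whose generic number was found by Orlik and Terao~\cite{OT95} and by Silvotti~\cite{Sil96}. For surfaces of finite total curvature, the necessity of a balance condition is due to Traizet~\cite{Tra04}.

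\section{Main result}\label{sec:main}

\subsection{Configuration}

We follow the notation of~\cite{CCL23} where possible. All surfaces have the period $(0,0,2\pi)$. We view them in the quotient $\T\times\R$, where $\T=\C/2\pi\ii\Z$ has the coordinate $x+\ii z$ and $\R$ has the coordinate $y$.

A \emph{type} is a sequence $n=(n_1,\dots,n_L)$ of positive integers. The necks between the sheets $l$ and $l+1$ form the \emph{layer} $\gN_l=\{(l,k):1\le k\le n_l\}$. We put $\gN=\bigcup\gN_l$ and $N=|\gN|$, and $\gN_l=\emptyset$ for $l\notin[1,L]$. In a formula that involves a neck $a$, the letter $l$ denotes its layer, and $c_a$ means $c_l$. Let $C_{aa'}=2$ for distinct necks in the same layer, $C_{aa'}=-1$ for necks in adjacent layers, and $C_{aa'}=0$ otherwise. Two necks are \emph{linked} if $C_{aa'}\ne0$.

The ends are labeled by $\gH=\{(l,*):1\le l\le L+1,\ *\in\{0,\infty\}\}$. For $\beta\in\R^\gH$ and small $\tau>0$, put $\kappa_h=(1-\tau^2\beta_h^2)^{1/2}$ and consider the unit vectors
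\[
e_{l,0}=(-\kappa_{l,0},\tau\beta_{l,0},0),\qquad e_{l,\infty}=(\kappa_{l,\infty},\tau\beta_{l,\infty},0).
\]
These will be the directions of the ends. They must satisfy
\begin{equation}\label{eq:ends}
\sum_{h\in\gH}e_h=0 .
\end{equation}
In the limit $\tau\to0$, this condition becomes
\[
\Theta_1(\beta):=\sum_{h}\beta_h=0,\qquad
\Theta_2(\beta):=\frac12\sum_l(\beta_{l,\infty}^2-\beta_{l,0}^2)=0 .
\]
If $\Theta_1(\beta)=0$, we define functions $c_l$, $\Delta_{l,*}$ and $\mu_l$ of $\beta$, for $1\le l\le L$, by
\[
n_lc_l=\sum_{i\le l}(\beta_{i,0}+\beta_{i,\infty}),\qquad
\Delta_{l,*}=\beta_{l,*}-\beta_{l+1,*},\qquad
\mu_l=\frac{\Delta_{l,\infty}-\Delta_{l,0}}2 .
\]
With the convention $n_0c_0=n_{L+1}c_{L+1}=0$, we have
\begin{equation}\label{eq:concave}
\Delta_{l,0}+\Delta_{l,\infty}=2n_lc_l-n_{l-1}c_{l-1}-n_{l+1}c_{l+1},\qquad
\Theta_2=\sum_l n_lc_l\mu_l .
\end{equation}

We say that $\dot\theta\in\R^\gH$ is \emph{admissible} if $\Theta_1=\Theta_2=0$ and no $c_l$ vanishes. This does not depend on the type. We say that it is \emph{ordered} if all $\Delta_{l,*}\ge0$. If it is admissible and ordered, then $n_lc_l$ is concave in $l$, so all $c_l$ are positive.

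Let $\cU$ be the set of $q\in(\C^\times)^\gN$ such that $q_a\ne q_{a'}$ whenever $a$ and $a'$ are linked. A \emph{configuration} is a pair $(q,\dot\theta)$ with $q\in\cU$ and $\dot\theta$ admissible. The limit position of the neck $a$ is $\ln q_a\in\T$.

\subsection{Force}

We need to let the necks of a layer have different sizes. Let $b\in\R^\gN$ have mean $c_l(\beta)$ on each layer $\gN_l$, and let $p\in\T^\gN$ with $e^p\in\cU$. Write
\[
K(\zeta)=\tfrac12\coth(\zeta/2),\qquad \Gamma(\zeta)=\ln|2\sinh(\zeta/2)| .
\]
The \emph{force} and the \emph{height} of the neck $a$ are
\begin{align}
F_a(p,b,\beta)&=b_a\Big(\mu_l+\sum_{a'}C_{aa'}b_{a'}K(p_a-p_{a'})\Big),\label{eq:force}\\
H_a(p,b,\beta)&=\mu_l\re p_a+\sum_{a'}C_{aa'}b_{a'}\Gamma(p_a-p_{a'}),\notag
\end{align}
where the sums run over the necks linked to $a$. The force of a configuration is $F(\ln q,c,\dot\theta)$. It coincides with the force in~\cite{CCL23}.

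Put $q=e^p$. We have $K(p_a-p_{a'})=\frac12(q_a+q_{a'})/(q_a-q_{a'})$ and, by~\eqref{eq:concave}, $\sum_{a'}C_{aa'}b_{a'}=\Delta_{l,0}+\Delta_{l,\infty}-2b_a$. Grouping the terms $(a,a')$ and $(a',a)$ gives $\sum_aF_a=\Theta_2$ and
\begin{equation}\label{eq:moments}
\sum_aq_aF_a=\sum_ab_aq_a(\Delta_{l,\infty}-b_a),\qquad
\sum_a\frac{F_a}{q_a}=-\sum_a\frac{b_a}{q_a}(\Delta_{l,0}-b_a).
\end{equation}

The force of a configuration is invariant under scalings of $q$. For fixed $\dot\theta$ we therefore regard it as a holomorphic map
\[
F\colon\ \cU_1:=\{q\in\cU:q_{1,1}=1\}\longrightarrow\Big\{\sum_a F_a=0\Big\}\simeq\C^{N-1}.
\]

\begin{definition}
A configuration is \emph{balanced} if $F=0$. A balanced configuration is \emph{isolated} if it is an isolated zero of this map, and \emph{rigid} if it is a non-degenerate zero. The \emph{multiplicity} $\mult(q)$ of an isolated configuration is the local degree of the map.
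\end{definition}

The multiplicity is a positive integer, and it equals $1$ exactly for rigid configurations. Two configurations are \emph{equivalent} if they differ by a scaling of $q$ and by permutations within the layers. We write $\Aut(q)$ for the finite group of scalings that map each layer to itself.

\begin{definition}
For an integer vector $k$ with $0\le k_l\le n_l$, put
\begin{align*}
W(k)&=\sum_lk_l(k_l-1)c_l^2-\sum_lk_lk_{l+1}c_lc_{l+1},\\
W_0(k)&=W(k)+\sum_lk_lc_l(c_l-\Delta_{l,0}).
\end{align*}
An admissible $\dot\theta$ is \emph{non-resonant} for the type $n$ if $W_0(k)\neq0$ for all $k\ne0,n$, and $W(k)\ne0$ whenever $\sum k_l\ge2$ and $\{l:k_l>0\}$ is an interval.
\end{definition}

\subsection{Main result}

A Scherk end is an end asymptotic to a vertical half-plane. It is conformally a punctured disk, and the Weierstrass forms have at most simple poles at the puncture~\cite{MR93}.

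\begin{definition}\label{def:deg}
A sequence of complete immersed minimal surfaces $M_j\subset\T\times\R$ \emph{degenerates to} $(q,\dot\theta)$ if there are $\delta_j,\tau_j\to0$ and $\beta_j\to\dot\theta$ such that $M_j$ is the union of the following pieces.
\begin{itemize}
\item For $1\le l\le L+1$, a graph $y=u_{l,j}$ over the complement in $\T$ of the disks of radius $\delta_j$ around $\ln q_a$, $a\in\gN_{l-1}\cup\gN_l$. We require $u_{l,j}\to0$ locally and $\sup|\nabla u_{l,j}|\to0$. The graph has Scherk ends in the directions $e_{l,0}$ and $e_{l,\infty}$ given by $(\tau_j,\beta_j)$.
\item For each $a\in\gN_l$, an annulus joining the boundary curves around $\ln q_a$ of the graphs $l$ and $l+1$. As on a catenoid, these two curves, oriented counterclockwise in $\T$, are homotopic in the annulus.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(q,\dot\theta)$ be an isolated balanced configuration. For every $(\tau,\beta)$ close to $(0,\dot\theta)$ that satisfies $\tau>0$ and~\eqref{eq:ends}, there is a complete minimal surface $M_{\tau,\beta}\subset\T\times\R$ of genus $N-L$, with $2L+2$ Scherk ends in the directions $e_h$, such that the following hold.
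\begin{enumerate}
\item[(a)] As $(\tau,\beta)\to(0,\dot\theta)$, the surfaces degenerate to $(q,\dot\theta)$. After translation and scaling by $1/\tau$, each neck of the layer $l$ converges to a catenoid of waist radius $|c_l|$.
\item[(b)] If all $c_l$ are positive, then $M_{\tau,\beta}$ is embedded if and only if $\beta$ is ordered.
\item[(c)] Such surfaces can be chosen to form a real-analytic family $M_\tau=M_{\tau,\beta(\tau)}$, $0<\tau<\tau_0$, with $\beta(\tau)=\dot\theta+O(\tau^2)$. This family is embedded if $\dot\theta$ is ordered.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{CCL23} is the case of (a) and (c) in which $q$ is rigid and, for embeddedness, all $\Delta_{l,*}>0$.

\begin{theorem}\label{thm:count}
Let $n$ be any type.
\begin{enumerate}
\item[(a)] If $\dot\theta$ is non-resonant, then all balanced configurations $(q,\dot\theta)$ are isolated, so Theorem~\ref{thm:main} applies to each of them. They form finitely many equivalence classes, and
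\[
\sum_{[q]}\frac{\mult(q)}{|\Aut(q)|}=D(n)>0 ,
\]
with $D(n)$ given by~\eqref{eq:D}.
\item[(b)] For admissible $\dot\theta$ outside a nowhere dense algebraic subset, $\dot\theta$ is non-resonant and all balanced configurations are rigid.
\end{enumerate}
\end{theorem}

Ordered admissible slopes exist for every $L$: take $\dot\theta_{l,0}=\dot\theta_{l,\infty}$ strictly decreasing with sum zero. All nearby admissible slopes are ordered too. So every type is realized by embedded surfaces.

\begin{theorem}\label{thm:converse}
\leavevmode
\begin{enumerate}
\item[(a)] If minimal surfaces $M_j$ degenerate to $(q,\dot\theta)$, then $(q,\dot\theta)$ is balanced. If it is also rigid, then $M_j$ is a translate of $M_{\tau_j,\beta_j}$ for large $j$.
\item[(b)] Let $n=(2,2)$ and $\dot\theta_{l,0}=\dot\theta_{l,\infty}=2-l$. For $\nu\in\C\setminus\{0,\pm1\}$, the configuration
\[
q_{1,1}=1,\qquad q_{1,2}=-1,\qquad q_{2,1}=\nu,\qquad q_{2,2}=1/\nu
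\]
is balanced. If $\nu$ is not real, not imaginary and not of modulus $1$, then no sequence of minimal surfaces degenerates to it.
\end{enumerate}
\end{theorem}

\begin{remark}
The slopes in (b) are strictly ordered. So the theorem of~\cite{CCL23} becomes false if rigidity is simply deleted. This remains so if one gives up embeddedness and lets $\beta_j$ tend to $\dot\theta$ arbitrarily slowly.
\end{remark}

\section{Examples}

\subsection{Configurations of arbitrary type}

In this part we prove Theorem~\ref{thm:count}.

Consider the graph with vertex set $\{0\}\cup\gN$ in which $0$ is joined to every neck and linked necks are joined to each other. Put $q_0=0$. Give the edges the weights
\begin{equation}\label{eq:weights}
W_{aa'}=C_{aa'}c_ac_{a'},\qquad
W_{0a}=c_l\mu_l-\frac12\sum_{a'\in\gN}W_{aa'}=c_l(c_l-\Delta_{l,0}).
\end{equation}
Their sum is $\Theta_2=0$, and the force is
\begin{equation}\label{eq:master}
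F_a=q_a\sum_{a'\sim a}\frac{W_{aa'}}{q_a-q_{a'}} ,
\end{equation}
where $a'$ runs over all neighbors of $a$, including $0$.

We allow for the moment arbitrary complex weights with sum zero. The zeros of~\eqref{eq:master} in $\cU_1$ are the critical points of $\prod(q_a-q_{a'})^{W_{aa'}}$, the product being over the edges. The set $\cU_1$ is the complement of an essential affine hyperplane arrangement in $\C^{N-1}$. Its hyperplanes correspond to the edges other than the one from $0$ to $(1,1)$, and the weights of these edges are unconstrained. We use the following theorem of Orlik and Terao~\cite{OT95}; see also~\cite{Sil96}.

\begin{quote}
\emph{For an essential affine arrangement with complement $U$, and for exponents outside a proper algebraic subset, the product of powers of the defining linear functions has exactly $|\chi(U)|$ critical points in $U$, all non-degenerate.}
\end{quote}

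Place the necks one after the other in lexicographic order. The neck $(l,k)$ has to avoid $n_{l-1}+k$ distinct points of $\C$. So $\cU_1$ is an iterated fiber bundle, and
\begin{equation}\label{eq:chi}
|\chi(\cU_1)|=\prod_{(l,k)\ne(1,1)}(n_{l-1}+k-1)=D(n)\prod_ln_l!\,.
\end{equation}

For a set $S$ of vertices, let $W_S$ be the total weight of the edges inside $S$. Call the weights \emph{non-resonant} if $W_S\ne0$ for every proper subset $S$ with at least two vertices that spans a connected subgraph. Suppose that $S$ contains $k_l$ necks of the layer $l$. For the weights~\eqref{eq:weights}, $W_S$ equals $W_0(k)$ if $0\in S$, and $W(k)$ otherwise. So the two notions of non-resonance agree.

\begin{lemma}\label{lem:proper}
For non-resonant weights, $F$ has finitely many zeros in $\cU_1$, and their multiplicities add up to $|\chi(\cU_1)|$.
\end{lemma}

\begin{proof}
We claim that the zeros for all nearby weights lie in one compact subset of $\cU_1$. Otherwise there are weights converging to the given ones, and corresponding zeros that leave every compact set. Rescale these so that $\max|q_a|=1$, and pass to a convergent subsequence. Then some edge \emph{collapses}, meaning that $q_a-q_{a'}\to0$.

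Let $S$ be a connected component, with at least two vertices, of the graph of collapsing edges. All $q_a$ with $a\in S$ have the same limit. Hence $S$ is a proper subset, because $q_0=0$ and $\max|q_a|=1$. Choose $a_0\in S$, with $a_0=0$ if $0\in S$. Multiply the equation $F_a/q_a=0$ by $q_a-q_{a_0}$ and sum over $a\in S\setminus\{a_0\}$. Each edge inside $S$ contributes its weight. An edge that leaves $S$ does not collapse, so it contributes $o(1)$. In the limit we get $W_S=0$, a contradiction.

The zero set is thus a compact affine variety, hence finite. By the claim, the total multiplicity does not change under small perturbations of the weights. For a generic perturbation it is $|\chi(\cU_1)|$.
\end{proof}

The permutations within the layers act on $\cU/\C^\times\simeq\cU_1$ and preserve multiplicities. The stabilizer of $q$ is isomorphic to $\Aut(q)$. Theorem~\ref{thm:count}(a) now follows from Lemma~\ref{lem:proper} and~\eqref{eq:chi}.

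Part (b) needs a separate argument, because the weights~\eqref{eq:weights} are far from generic. They depend only on $(c,\mu)$. Let $\mathcal P$ be the set of $(c,\mu)\in(\C^\times)^L\times\C^L$ with $\sum n_lc_l\mu_l=0$. It is an irreducible variety with coordinates $c_1,\dots,c_L,\mu_2,\dots,\mu_L$. Its real points correspond to the admissible $\dot\theta$, up to adding a constant to all $\dot\theta_{l,0}$ and subtracting it from all $\dot\theta_{l,\infty}$.

\begin{lemma}\label{lem:many}
For some parameter in $\mathcal P$, the force has at least $|\chi(\cU_1)|$ non-degenerate zeros in $\cU_1$.
\end{lemma}

\begin{proof}
We use induction on $L$, and work with $p=\ln q$. For $L=1$ we have $\mu_1=0$, and the $n_1$-th roots of unity give $(n_1-1)!$ zeros, as in~\cite{CCL23}. The derivative $K'$ is positive on the imaginary axis. So the Jacobian is a multiple of the Laplacian of a complete graph with positive weights, and it has rank $n_1-1$.

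Let $L\ge2$. Take a parameter and a set of non-degenerate zeros for the type $(n_1,\dots,n_{L-1})$, as given by induction. The function
\[
\varphi(\zeta)=\mu_L-c_{L-1}\sum_{a\in\gN_{L-1}}K(\zeta-p_a)
\]
is rational of degree $n_{L-1}$ in $e^\zeta$. Choose $\mu_L$ so that, for each of the chosen zeros, $\varphi$ has $n_{L-1}$ simple roots $\xi_i$ in $\T$. These depend analytically on the $p_a$.

Put $c_L=\sigma^2$, and change $\mu_1$ by $-n_Lc_L\mu_L/(n_1c_1)$ so as to stay in $\mathcal P$. Distribute the necks of $\gN_L$ into $n_{L-1}$ ordered lists, possibly empty. This can be done in $n_{L-1}(n_{L-1}+1)\cdots(n_{L-1}+n_L-1)$ ways. For $a$ in the $i$-th list, write $p_a=\xi_i+\sigma x_a$. Then $\sigma^{-3}F_a$ extends analytically to $\sigma=0$ with the value
\[
\varphi'(\xi_i)x_a+\sum_{a'}\frac2{x_a-x_{a'}} ,
\]
where $a'$ runs over the other members of the list.

Let $h_a$ be the roots, in increasing order along the list, of the Hermite polynomial whose degree is the length of the list. They satisfy Stieltjes' relation $h_a=\sum_{a'}(h_a-h_{a'})^{-1}$. So the expression above vanishes at $x_a=(-2/\varphi'(\xi_i))^{1/2}h_a$. Its Jacobian there is $\varphi'(\xi_i)(\mathrm{Id}+\mathcal L)$, where $\mathcal L$ is the graph Laplacian with weights $(h_a-h_{a'})^{-2}$. This matrix is invertible.

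At $\sigma=0$, the forces on the other layers are those of the smaller type. Hence the full Jacobian is block triangular and invertible. For small $\sigma\ne0$, the Implicit Function Theorem gives distinct non-degenerate zeros. By~\eqref{eq:chi}, their number is the required one.
\end{proof}

No resonance condition holds identically on $\mathcal P$. Each relevant $W(k)$ is a non-zero polynomial in $c$. By~\eqref{eq:weights},
\begin{equation}\label{eq:W0}
W_0(k)=\sum_lk_lc_l\mu_l-\sum_lk_l(n_l-k_l)c_l^2
+\frac12\sum_{|l-l'|=1}k_l(n_{l'}-k_{l'})c_lc_{l'} .
\end{equation}
If $k$ is not proportional to $n$, this is not constant in $\mu$. If $k=\lambda n$ with $0<\lambda<1$, it equals $-\frac12\lambda(1-\lambda)\sum_{l=1}^{L+1}(n_lc_l-n_{l-1}c_{l-1})^2$.

Non-degenerate zeros persist under perturbation. So Lemmas~\ref{lem:proper} and~\ref{lem:many} give a non-empty open subset of $\mathcal P$ on which all zeros are non-degenerate. The set of parameters with a degenerate zero is constructible, and it misses this open set. It therefore lies in a proper algebraic subset of $\mathcal P$. Such a subset is nowhere dense in the real points. This proves Theorem~\ref{thm:count}(b).

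\subsection{Surfaces of given genus}

\begin{corollary}\label{cor:genus}
Let $L\ge1$, $g\ge0$ and $N=g+L$. Let $\dot\theta$ be admissible, ordered and generic. For every $(\tau,\beta)$ close to $(0,\dot\theta)$ that satisfies $\tau>0$ and~\eqref{eq:ends}, there are at least
\[
\frac{T_{L+1}-2T_L+T_{L-1}}{2N},\qquad\text{where }T_k=\sum_{i=1}^k\Big(2\cos\frac{i\pi}{k+1}\Big)^{2N},
\]
embedded minimal surfaces of genus $g$ in $\T\times\R$ with ends in the directions $e_h$, no two of which are translates of each other.
\end{corollary}

The bound is $(2^{g+2}-2)/(g+2)$ for $L=2$. For fixed $L$ it is asymptotic to $N^{-1}(2\cos\frac\pi{L+2})^{2N}$. It equals $1$ for $g=0$, in agreement with~\cite{PT07}. For $L=1$ it equals $1/(g+1)$, the weight of the $(g+1)$-fold cover of Scherk's surface, in agreement with~\cite{MW07}.

\begin{proof}
We may assume that all $\Delta_{l,*}>0$. By Theorem~\ref{thm:count}, there are at least $\sum_{|n|=N}D(n)$ classes of rigid balanced configurations, and each gives an embedded surface by Theorem~\ref{thm:main}. By Section~\ref{ssec:embed}, the points of such a surface where the normal is orthogonal to the $y$-axis form one curve of size $O(\tau)$ in each neck. The $y$-coordinates of these curves agree up to $O(\tau)$ within a layer, and they decrease by an amount comparable to $\tau|\ln\tau|$ from one layer to the next. So different classes do not give translates when $(\tau,\beta)$ is close to $(0,\dot\theta)$.

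The sum is a classical continued fraction computation; compare~\cite{Fla80}. Put $f_1=x$ and $f_{k+1}=x/(1-f_k)$. Use $\sum_m\binom{k+m-1}mx^m=(1-x)^{-k}$ to sum over $n_L,n_{L-1},\dots$ in turn. This shows that $\sum D(n)x^{|n|}$, taken over all types with at most $L$ layers, equals $-\ln(1-f_L)$. We have $1-f_k=E_{k+1}/E_k$, where $E_0=E_1=1$ and $E_{k+1}=E_k-xE_{k-1}$. The solution of this recursion is $E_k=\prod_{i=1}^k(1-2\sqrt x\cos\frac{i\pi}{k+1})$. The coefficient of $x^N$ in $-\ln E_k$ is $T_k/2N$, and the formula follows.
\end{proof}

\subsection{Surfaces with six ends of type (2,3)}

Let $n=(2,3)$, so that $D(n)=2$. Take
\[
(\dot\theta_{1,*},\dot\theta_{2,*},\dot\theta_{3,*})=(\alpha,\tfrac32-\alpha,-\tfrac32),\qquad *=0,\infty .
\]
Then $c=(\alpha,1)$ and $\mu=0$, and the slopes are ordered for $3/4\le\alpha\le3$.

\begin{example}[No rigid configuration]
Place the first layer at $p=\pm u$ and the second at $p=0,\pm u'$. With $X=\cosh u$ and $Y=\cosh u'$, the balance equations are
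\[
\frac{\alpha X}{X^2-1}=\frac1{2(X-1)}+\frac1{X-Y},\qquad
\frac{2Y+1}{Y^2-1}=\frac\alpha{Y-X}.
\]
The second one gives $X=Y-\alpha(Y^2-1)/(2Y+1)$. The first one then becomes
\[
(2-\alpha)(2\alpha^2-3\alpha+4)Y^2+(2\alpha^2-7\alpha+8)Y+(\alpha-1)(2\alpha^2-\alpha-2)=0 .
\]
Its discriminant is $\alpha^2(2\alpha-3)(8\alpha^3-28\alpha^2+38\alpha-27)$. Let $\alpha_0\approx1.9525$ be the real root of the cubic factor. As $\alpha\to\alpha_0$, two distinct solutions merge into one with $Y\approx-3.58$ and $X\approx0.17$. The limit lies in $\cU$, and it is not rigid.

The cubic is irreducible over $\mathbb Q$. The relevant $W(k)$ and $W_0(k)$ are non-zero rational polynomials of degree at most $2$ in $\alpha$; for $W_0(k)$, look at the linear coefficient in~\eqref{eq:W0}. So $\alpha_0$ is non-resonant. Since $\Aut(q)$ is trivial and $D(n)=2$, the configuration has multiplicity $2$ and is the only one of this type. Thus the theorem of~\cite{CCL23} gives no surface of type $(2,3)$ with these slopes, while Theorem~\ref{thm:main} gives an embedded family of genus three. \qed
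\end{example}

\begin{example}[Parallel ends]
Let $\alpha=3$. For $k_1=0,1,2$, the values of $W(k)$ are $k_2(k_2-1)$, $k_2(k_2-4)$ and $k_2^2-7k_2+18$. Those of $W_0(k)$ are $k_2^2$, $-\frac92-k_2(3-k_2)$ and $(3-k_2)^2$. So $\dot\theta$ is non-resonant. Taking $\beta=\dot\theta$, we obtain embedded surfaces of genus three with two pairs of exactly parallel ends. \qed
\end{example}

\subsection{Configurations that are not limits}

In this part, $L=2$ and $\dot\theta_{l,0}=\dot\theta_{l,\infty}=2-l$, so all $\Delta_{l,*}=1$.

For the type $(2,1)$ we have $c=(1,2)$, and~\eqref{eq:moments} gives $\sum q_aF_a=-2q_{2,1}\ne0$. So there is no balanced configuration. In particular, non-resonance cannot be omitted from Theorem~\ref{thm:count}(a).

For the type $(2,2)$ we have $c=(1,1)$ and $\mu=0$. The configurations in Theorem~\ref{thm:converse}(b) are balanced because $K$ is odd, $K(\pi\ii)=0$, and $K(\zeta)+K(\zeta+\pi\ii)=2K(2\zeta)$. Their necks form harmonic quadruples, as in the Horgan non-surface~\cite{Web98}. Such continuous families of critical points are well known for master functions~\cite{MV04}.

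The obstruction comes from the sizes of the necks, which differ within a layer at the order $1/|\ln\tau|$. The following proposition is proved in Section~\ref{ssec:converse}.

\begin{proposition}\label{prop:necessary}
Suppose that $M_j$ degenerates to a configuration $(q,\dot\theta)$ of any type. Put $\Lambda=\ln\tau_j^{-2}$. Then there are sequences $p\to\ln q$ and $b\to c(\dot\theta)$, where $b$ has mean $c_l(\beta_j)$ on $\gN_l$, such that at $(p,b,\beta_j)$
\begin{equation}\label{eq:necessary}
F=O(\tau_j^2\Lambda),\qquad
b_a-b_{a'}=\frac{H_a-H_{a'}}\Lambda+O(\Lambda^{-2})\quad(a,a'\in\gN_l).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
Suppose that $M_j$ degenerates to the configuration. Below, $c_l$ and $\Delta_{l,*}$ are evaluated at $\beta_j$. Put
\[
\gamma_{l,*}=\Delta_{l,*}-c_l,\qquad \sigma=\Lambda^{-1}+\sum_{l,*}|\gamma_{l,*}| .
\]
We show that $\sigma=o(\sigma)$, which is absurd.

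At the limit configuration, $H_{2,1}=H_{2,2}$ and $H_{1,1}-H_{1,2}=2\vartheta$, where
\[
\vartheta=\ln\Big|\frac{1+\nu}{1-\nu}\Big|\ne0
\]
because $\nu$ is not imaginary. By~\eqref{eq:necessary},
\[
b_{1,1}-c_1=c_1-b_{1,2}=\vartheta/\Lambda+o(\sigma),\qquad b_{2,k}-c_2=o(\sigma),\qquad F=o(\sigma).
\]
Inserting this into the two identities~\eqref{eq:moments} gives
\[
(\nu+1/\nu)\,\gamma_{2,*}-2\vartheta/\Lambda=o(\sigma),\qquad *=0,\infty .
\]
The number $\nu+1/\nu$ is not real, while $\gamma_{2,*}$ and $\vartheta$ are. Taking imaginary parts gives $\gamma_{2,*}=o(\sigma)$. Taking real parts then gives $\Lambda^{-1}=o(\sigma)$.

Finally, by~\eqref{eq:concave},
\[
\gamma_{1,0}+\gamma_{1,\infty}=-(\gamma_{2,0}+\gamma_{2,\infty}),\qquad
\sum_lc_l(\gamma_{l,\infty}-\gamma_{l,0})=\sum_aF_a=o(\sigma).
\]
Hence $\gamma_{1,*}=o(\sigma)$ as well.
\end{proof}

\section{Construction}

Fix a configuration $(q,\dot\theta)$, not assumed to be balanced for now. We write
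\[
p^\circ=\ln q,\qquad \eps=\tau^2,\qquad \Lambda=\ln(1/\eps).
\]
For a vector indexed by $\gN$, the operator $\Pi$ subtracts from each entry the mean over its layer. Analytic means real-analytic.

\subsection{Opening nodes}

Take $L+1$ copies of $\T$, the \emph{sheets}, each with the coordinate $\zeta$. The ends $(l,0)$ and $(l,\infty)$ of the sheet $l$ lie at $\re\zeta=-\infty$ and $\re\zeta=+\infty$. Fix $0<\delta<1$ so that, for each $l$, the disks of radius $3\delta$ around $p^\circ_a$, $a\in\gN_{l-1}\cup\gN_l$, are disjoint in $\T$.

Let $p$ and $p'$ be close to $p^\circ$, and let $t\in\C^\gN$ be small with non-zero entries. For $a\in\gN_l$, we use the coordinate $v_a=\zeta-p_a$ on the sheet $l$, and $w_a=\zeta-p'_a$ on the sheet $l+1$. Remove the disks $|v_a|\le|t_a|/2\delta$ and $|w_a|\le|t_a|/2\delta$. Glue the remaining parts of $|v_a|<2\delta$ and $|w_a|<2\delta$ by
\[
v_a\overline{w_a}=t_a .
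\]
With the holomorphic coordinate $\zeta$ on the odd sheets and $\bar\zeta$ on the even sheets, this is the usual opening of nodes. We obtain a Riemann surface $\Sigma=\Sigma(t,p,p')$ of genus $N-L$ with $2L+2$ punctures. Working with $\zeta$ on all sheets avoids a distinction of cases.

\subsection{Weierstrass data}

By a \emph{form} we mean a collection $\phi=(\phi_l)$, where $\phi_l/d\zeta$ is a holomorphic function of $\zeta$ on the sheet $l$ with finite limits at both ends, and $\phi_{l+1}=\overline{\phi_l}$ in the necks. After conjugation on the even sheets, this is a meromorphic $1$-form on the compactification of $\Sigma$ with at most simple poles at the punctures. Its \emph{residue} in the neck $a$ is $\frac1{2\pi\ii}\int_{|v_a|=\delta}\phi_l$. If this is real, then the residue around $p'_a$ on the sheet $l+1$ is its negative.

We use the following standard fact~\cite{Mas76,Tra02,Tra13}. \emph{There is a unique form with prescribed residues in the necks and prescribed limits at the ends, provided that these data satisfy the Residue Theorem on each sheet. It is real-linear in the data. Outside fixed small disks around the points $p^\circ_a$, it depends analytically on $(t,p,p')$. It extends analytically to $t=0$, where each $\phi_l$ is meromorphic with at most simple poles at the points $p_a$ and $p'_a$.}

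\subsubsection{A-periods}

Let $\rho\in\C^\gN$ and $b\in\R^\gN$. We define three forms by the following data.
\[
\begin{array}{c|ccc}
&\text{residue in the neck }a&\text{limit at }(l,0)&\text{limit at }(l,\infty)\\\hline
\Phi^x&2\re\rho_a&\kappa_{l,0}&\kappa_{l,\infty}\\
\Phi^z&2\im\rho_a&-\ii&-\ii\\
\phi&-b_a&\beta_{l,0}&-\beta_{l,\infty}
\end{array}
\]
The Residue Theorem requires
\begin{equation}\label{eq:res}
\sum_{\gN_l}\rho_a-\sum_{\gN_{l-1}}\rho_a=\frac{\kappa_{l,\infty}-\kappa_{l,0}}2,\qquad
\sum_{\gN_l}b_a-\sum_{\gN_{l-1}}b_a=\beta_{l,0}+\beta_{l,\infty}.
\end{equation}
These equations are solvable exactly when~\eqref{eq:ends} holds. They then determine the layer means of $\rho$ and $b$, and they leave $\Pi\rho$ and $\Pi b$ free. The layer means of $b$ are $c_l(\beta)$, and those of $\rho$ are $O(\eps)$.

Put $\omega=(\Phi^x+\ii\Phi^z)/2$ and $\eta=(\Phi^x-\ii\Phi^z)/2$. Fix a point $O\in\T$ outside the disks, and define on the sheet $l$
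\[
Z_l=O+\int_O(\omega_l+\overline{\eta_l})\in\T,\qquad \Psi_l=\re\int_O\phi_l\in\R .
\]
Both are single-valued on the sheet. Up to constants, our surface will be
\[
(x+\ii z,\,y)=(Z_l,\,-\tau\Psi_l).
\]
Its ends have the directions $e_h$ by construction.

At $t=0$ we have
\begin{equation}\label{eq:phi0}
\frac{\phi_l}{d\zeta}=\frac{\beta_{l,0}-\beta_{l,\infty}}2-\sum_{\gN_l}b_aK(\zeta-p_a)+\sum_{\gN_{l-1}}b_aK(\zeta-p'_a).
\end{equation}
Put $\sigma=|t|+|\rho|+\eps$. At $\sigma=0$ we have $\omega_l=d\zeta$ and $\eta_l=0$.

\subsubsection{B-periods}

Consider a neck $a\in\gN_l$, and drop the index $a$. Laurent expansion gives
\begin{equation}\label{eq:neck}
\begin{aligned}
\Psi_l&=A_0-b\ln|v|+\re\big(f_0(v)+\tilde f_0(w)\big),\\
Z_l&=A_1+2\rho\ln|v|+f_1(v)+\overline{f_2(v)}+\tilde f_1(w)+\overline{\tilde f_2(w)},
\end{aligned}
\end{equation}
where $f_i$ and $\tilde f_i$ are holomorphic in the disk of radius $2\delta$ and vanish at $0$. The same formulas hold for $\Psi_{l+1}$ and $Z_{l+1}$, with the first two terms replaced by $A_0'+b\ln|w|$ and $A_1'-2\rho\ln|w|$, respectively.

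The functions $f_i$ and $\tilde f_i$ are Cauchy integrals over fixed circles. The constants are found by evaluating at $v=\delta$ or $w=\delta$. So all of them are analytic in the parameters, including at $t=0$. In particular,
\begin{equation}\label{eq:small}
f_1(v)-v,\quad\tilde f_1(w)-w,\quad f_2,\quad\tilde f_2,\quad A_1-p_a,\quad A_1'-p'_a\quad\text{are }O(\sigma).
\end{equation}
The jumps across the neck are the constants
\begin{equation}\label{eq:jumps}
\begin{aligned}
I_a&:=\Psi_{l+1}-\Psi_l=b_a\ln|t_a|+\widetilde H_a,\\
J_a&:=Z_{l+1}-Z_l=p'_a-p_a-2\rho_a\ln|t_a|+O(\sigma).
\end{aligned}
\end{equation}
Here the remainder is analytic, and $\widetilde H_a=A'_0-A_0$ is analytic and linear in $(b,\beta)$. Integrating~\eqref{eq:phi0} shows that $\Pi\widetilde H=\Pi H(p,b,\beta)$ when $t=0$ and $p'=p$.

Adding constants on the sheets produces well-defined maps $Z$ and $\Psi$ on $\Sigma$ if and only if $\Pi I=0$ and $\Pi J=0$.

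\subsubsection{Conformality}

The harmonic map $(Z,-\tau\Psi)$ is conformal if and only if
\[
Q_l:=4\omega_l\eta_l+\eps\phi_l^2
\]
vanishes for all $l$. In the neck $a$, expand
\[
Q_l=\sum_{j\in\Z}Q_{a,j}v^j\Big(\frac{dv}v\Big)^2,\qquad
Q_{l+1}=\sum_{j\in\Z}Q'_{a,j}w^j\Big(\frac{dw}w\Big)^2 .
\]
Since $Q_{l+1}=\overline{Q_l}$, we have $Q_{a,-j}=t_a^j\,\overline{Q'_{a,j}}$. Put $G_a=Q_{a,0}$, $R_a=Q_{a,1}$ and $R'_a=Q'_{a,1}$.

The function $Q_l/d\zeta^2$ tends to $\kappa_h^2-1+\eps\beta_h^2=0$ at each end. So the Residue Theorem for $Q_l/d\zeta$ gives
\begin{equation}\label{eq:sumR}
\sum_{\gN_l}R_a+\sum_{\gN_{l-1}}R'_a=0,\qquad 1\le l\le L+1 .
\end{equation}

\begin{lemma}\label{lem:conf}
For small $t$, we have $Q=0$ if and only if $G=0$, $\Pi(R-R')=0$ and $R+R'=0$.
\end{lemma}

\begin{proof}
Assume the three equations. Then $R=-R'$ is constant on each layer. By~\eqref{eq:sumR} and induction on $l$, we get $R=R'=0$.

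Let $m$ be the maximum of $|Q_l/d\zeta^2|$ over all sheets and all circles $|v_a|=\delta$, $|w_a|=\delta$. The principal part of $Q_l/d\zeta^2$ around $p_a$ is
\[
\sum_{j\ge2}t_a^j\,\overline{Q'_{a,j}}\,v^{-j-2}.
\]
By Cauchy's estimates it is $O(|t|^2m)$ on $|v|=\delta/2$. The same holds around $p'_a$.

Cauchy's formula with the kernel $K$ expresses $Q_l/d\zeta^2$ as a sum of integrals over the circles of radius $\delta/2$. The ends do not contribute, because the function tends to $0$ there. On the circles, only the principal parts contribute. Hence $m\le C|t|^2m$, so $m=0$. The other implication is clear.
\end{proof}

Differentiating~\eqref{eq:neck}, we get, with $\bar w=t/v$,
\begin{equation}\label{eq:forms}
\begin{aligned}
\phi_l&=\big(-b+vf_0'(v)-\overline{w\tilde f_0'(w)}\big)\,dv/v,\\
\omega_l&=\big(\rho+vf_1'(v)-\overline{w\tilde f_2'(w)}\big)\,dv/v,\\
\eta_l&=\big(\bar\rho+vf_2'(v)-\overline{w\tilde f_1'(w)}\big)\,dv/v .
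\end{aligned}
\end{equation}
Let $\cR_a$ be the residue of $\phi_l^2/d\zeta$ at $p_a$, and $\cR'_a$ that of $\phi_{l+1}^2/d\zeta$ at $p'_a$, both computed from~\eqref{eq:phi0}. For bounded $b$, it follows from~\eqref{eq:small} and~\eqref{eq:forms} that
\begin{equation}\label{eq:GR}
\begin{gathered}
G_a=4|\rho_a|^2+\eps b_a^2-4t_a(1+O(\sigma)),\\
R_a=4\bar\rho_a+\eps\cR_a+O(\sigma^2),\qquad
R'_a=-4\bar\rho_a+\eps\cR'_a+O(\sigma^2).
\end{gathered}
\end{equation}
Since $K(v)=1/v+O(v)$, we also have
\begin{equation}\label{eq:RF}
\tfrac12(\cR_a+\cR'_a)=F_a(p,b,\beta)\qquad\text{when }p'=p .
\end{equation}

\subsection{Using the Implicit Function Theorem}\label{ssec:ift}

\subsubsection{Balance of ends}

Condition~\eqref{eq:ends} reads
\[
\Theta_1(\beta)=0,\qquad \eps^{-1}\sum_l(\kappa_{l,0}-\kappa_{l,\infty})=0 .
\]
The second function is analytic, and it equals $\Theta_2(\beta)$ at $\eps=0$.

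Let $\bar\theta$ be the mean of the $\dot\theta_{l,\infty}$. Because $\Theta_1=\Theta_2=0$, the sequences $\dot\theta_{l,0}$ and $\dot\theta_{l,\infty}$ have opposite means and equal variances. The variance is positive, since otherwise all $c_l$ would vanish. Consider the deformation
\begin{equation}\label{eq:dilate}
\beta_{l,0}=\dot\theta_{l,0},\qquad \beta_{l,\infty}=\dot\theta_{l,\infty}+\lambda(\dot\theta_{l,\infty}-\bar\theta).
\end{equation}
It preserves $\Theta_1$, and $\partial\Theta_2/\partial\lambda=\sum_l(\dot\theta_{l,\infty}-\bar\theta)^2>0$ at $\lambda=0$.

Hence the solutions $(\eps,\beta)$ of~\eqref{eq:ends} form an analytic manifold $\mathcal B$ near $(0,\dot\theta)$. Moreover, \eqref{eq:dilate} gives an analytic curve $\beta(\tau)=\dot\theta+O(\tau^2)$ of solutions. It is ordered if $\dot\theta$ is.

\subsubsection{Solving all equations but one}

Translating the sheets, we normalize $p_{1,1}=p^\circ_{1,1}$, and we require that $d:=p'-p$ have mean zero on each layer. Put $t=\eps s$ and $\rho=\eps r$. The layer means of $r$ and $b$ are analytic functions on $\mathcal B$. The unknowns are $s$, $\Pi r$, $d$ and $\Pi b$.

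By~\eqref{eq:jumps} and~\eqref{eq:GR},
\begin{equation}\label{eq:system}
\begin{aligned}
\Lambda^{-1}\Pi I&=-\Pi b+\Lambda^{-1}\Pi\big(b\ln|s|+\widetilde H\big),\\
\Pi J&=d+2\eps\Lambda\,\Pi r+O(\eps),\\
\eps^{-1}G&=b^2-4s+O(\eps),\\
\eps^{-1}\Pi(R-R')&=8\,\Pi\bar r+\Pi(\cR-\cR')+O(\eps),
\end{aligned}
\end{equation}
where products are taken entrywise. The remainders are analytic as long as the entries of $s$ do not vanish.

We treat $\eps\Lambda$ and $\Lambda^{-1}$ as two further independent variables. Then the right-hand sides are analytic in all variables. At $\eps=\eps\Lambda=\Lambda^{-1}=0$, they vanish exactly when
\[
b=c(\beta),\qquad d=0,\qquad s=b^2/4,\qquad 8\,\Pi\bar r=-\Pi(\cR-\cR').
\]
The Jacobian with respect to $(\Pi b,d,s,\Pi r)$ is triangular and invertible. So the Implicit Function Theorem gives a locally unique zero of~\eqref{eq:system}. We insert it into
\[
\cF:=\frac{R+R'}{2\eps}.
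\]

\begin{proposition}\label{prop:reduce}
The solution $(\Pi b,d,s,\Pi r)$ and the map $\cF$ are analytic functions of $p$ near $p^\circ$, of $(\eps,\beta)\in\mathcal B$ near $(0,\dot\theta)$, and of $(\eps\Lambda,\Lambda^{-1})$ near $(0,0)$. They satisfy $\sum_a\cF_a=0$, $d=O(\eps\Lambda)$, and
\begin{equation}\label{eq:expand}
\cF=F(p,b,\beta)+O(\eps\Lambda),\qquad
\Pi b=\Lambda^{-1}\Pi H(p,b,\beta)+O(\Lambda^{-2}).
\end{equation}
For $\tau>0$, every zero of $\cF$ gives a conformal harmonic map $(Z,-\tau\Psi)\colon\Sigma\to\T\times\R$.
\end{proposition}

\begin{proof}
The sum vanishes by~\eqref{eq:sumR}. The second line of~\eqref{eq:system} gives $d=O(\eps\Lambda)$. The first formula in~\eqref{eq:expand} then follows from~\eqref{eq:GR} and~\eqref{eq:RF}.

The first line of~\eqref{eq:system} gives $\Pi b=O(\Lambda^{-1})$. By the third line, $\Pi(b\ln|s|)=O(\Lambda^{-1})$ too. Returning to the first line, we get the second formula in~\eqref{eq:expand}. The last statement follows from Lemma~\ref{lem:conf}.
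\end{proof}

\subsection{Using the degree}

Assume now that $(q,\dot\theta)$ is balanced and isolated. In the slice $p_{1,1}=p_{1,1}^\circ$, choose a small closed ball $\mathbb B$ around $p^\circ$ in which $F(\cdot,c,\dot\theta)$ has no other zero. (If $N=1$, then $\cF=0$ and there is nothing to solve.)

As $(\tau,\beta)\to(0,\dot\theta)$, the maps $\cF\colon\mathbb B\to\{\sum\cF_a=0\}$ converge to $F(\cdot,c,\dot\theta)$ in $C^1$. So for $(\tau,\beta)$ close to $(0,\dot\theta)$, they have no zero on $\partial\mathbb B$, and their degree is $\mult(q)\ge1$. Hence $\cF$ has a zero in $\mathbb B$. All such zeros tend to $p^\circ$. We choose one, and let $M_{\tau,\beta}$ be the corresponding surface. If $q$ is rigid and $\mathbb B$ is small, the zero is unique.

For Theorem~\ref{thm:main}(c) we need an analytic choice. We use the theorem of van den Dries and Miller~\cite{DM94} that the structure $\R_{\mathrm{an},\exp}$, generated by the restricted analytic functions and the exponential, is o-minimal and has analytic cell decomposition. It implies the following: \emph{if a definable subset of $(0,\tau_1)\times\R^m$ projects onto $(0,\tau_1)$, then it contains the graph of an analytic map on some interval $(0,\tau_0)$.}

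By Proposition~\ref{prop:reduce}, along $\beta=\beta(\tau)$ the map $\cF$ is a restricted analytic function of $p$, $\tau^2$, $\tau^2\ln\tau$ and $1/\ln\tau$. So its zero set in $(0,\tau_1)\times\mathbb B$ is definable. This gives the analytic family $M_\tau$.

\subsection{Embeddedness}\label{ssec:embed}

We now complete the proof of Theorem~\ref{thm:main}. Throughout, $(\tau,\beta)$ is close to $(0,\dot\theta)$, and $c_l=c_l(\beta)$. We have $|t_a|\asymp\eps$, $\rho=O(\eps)$, $b_a=c_l+O(\Lambda^{-1})$ and $J=O(\eps\Lambda)$.

\subsubsection{Regularity and shape}

Outside the disks of radius $\delta$, we have $\omega_l/d\zeta=1+O(\eps)$ and $\eta_l/d\zeta=O(\eps)$, and $\phi_l/d\zeta$ is bounded. On the half-neck $|t|^{1/2}\le|v|\le\delta$, formula~\eqref{eq:forms} gives
\begin{equation}\label{eq:half}
\frac{\omega_l}{d\zeta}=1+O(\tau),\qquad
\frac{\eta_l}{d\zeta}=O\Big(\tau+\frac\eps{|v|^2}\Big),\qquad
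\frac{\phi_l}{d\zeta}=O\Big(\frac1{|v|}\Big).
\end{equation}
The same holds on the other half, in terms of $w$ and $l+1$. So the differential of $Z$ never vanishes, and our conformal map is an immersion. It is complete, with Scherk ends in the directions $e_h$.

Normalize the constants by $Z=Z_1$ and $\Psi=\Psi_1$ on the first sheet. Write $\Psi=P_l+\Psi_l$ on the sheet $l$, and put $P_{l+1/2}=(P_l+P_{l+1})/2$. By~\eqref{eq:jumps},
\begin{equation}\label{eq:levels}
P_{l+1}-P_l=c_l\Lambda+O(1).
\end{equation}
In the neck $a$, it follows from~\eqref{eq:neck} that
\begin{equation}\label{eq:shape}
\begin{aligned}
Z&=p_a+v+w+O(\eps\Lambda),\\
\Psi&=P_{l+1/2}-b_a\ln\frac{|v|}\tau+O(1)=P_{l+1/2}+b_a\ln\frac{|w|}\tau+O(1).
\end{aligned}
\end{equation}
Put $v=\tau\hat v$. By~\eqref{eq:neck}, after translation and scaling by $1/\tau$, the neck converges smoothly on compact sets to
\[
\hat v\longmapsto\Big(\hat v+\frac{c_l^2}{4\overline{\hat v}},\ c_l\ln|\hat v|\Big).
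\]
This is a catenoid of waist radius $|c_l|$.

Let $\varrho$ be a large constant. Let $S_l$ be the part of the sheet $l$ outside the disks $|v_a|<\varrho\tau$ and $|w_a|<\varrho\tau$. Let $T_a(\varrho)$ be the annulus $\{|v_a|\le\varrho\tau,\ |w_a|\le\varrho\tau\}$. These sets cover $\Sigma$.

On $S_l$, the map $Z-\zeta$ lifts to $\C$, and its differential is $O(\varrho^{-2}+\tau)$ by~\eqref{eq:half}. Any two points of $S_l$ are joined in $S_l$ by a path at most $\pi/2$ times as long as their distance. So $Z$ is injective on $S_l$, and the image of $S_l$ is a graph. At distance at least $\sqrt\tau$ from the points $p_a$, its slope is $O(\sqrt\tau)$. Its height is $O(\tau\Lambda)$ on bounded sets. This proves Theorem~\ref{thm:main}(a), with $\delta_j=\sqrt\tau+2|p-p^\circ|$ in Definition~\ref{def:deg}.

\subsubsection{The central part}

Assume that all $c_l>0$. Fix $x_0$ so that all disks lie in $|\re\zeta|<x_0-1$, and consider the part $|x|\le x_0$ of the surface.

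The terms $O(1)$ in~\eqref{eq:shape} do not depend on $\varrho$. So for $\varrho$ large and $\tau$ small, we have in this part
\[
P_{l-1/2}+1<\Psi<P_{l+1/2}-1\qquad\text{on }S_l ,
\]
where $P_{1/2}=-\infty$ and $P_{L+3/2}=+\infty$. Hence the graphs are disjoint there.

On $T_a(\varrho)$ we have $\Psi=P_{l+1/2}+O(\ln\varrho)$. By~\eqref{eq:levels}, the image of $T_a(\varrho)$ misses the annuli of the other layers and all graphs except those of $S_l$ and $S_{l+1}$. It misses the other annuli of its own layer because the $p_a$ are distinct.

The larger annulus $T_a(10\varrho)$ is embedded, because it converges to a compact piece of a catenoid. By~\eqref{eq:shape}, we have $|Z-p_a|\le3\varrho\tau$ on $T_a(\varrho)$, and $|Z-p_a|\ge9\varrho\tau$ on $(S_l\cup S_{l+1})\setminus T_a(10\varrho)$. So the central part is embedded.

\subsubsection{The ends}

At the ends, the forms converge exponentially to their limits, uniformly in the parameters. So on $|x|\ge x_0$, the end $(l,*)$ is a graph with
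\[
\frac y\tau=-P_l+\frac{\beta_{l,*}}{\kappa_{l,*}}|x|+O(1),
\]
where the error is uniform in $x$.

The function $\beta\mapsto\beta(1-\eps\beta^2)^{-1/2}$ is increasing. If $\beta$ is ordered, then by~\eqref{eq:levels} the graph $l$ stays above the graph $l+1$ by at least $\tau(c_l\Lambda-O(1))>0$. So the surface is embedded.

If some $\Delta_{l,*}(\beta)<0$, then the graph $l$ is above the graph $l+1$ at $|x|=x_0$, and below it for large $|x|$. So they intersect. This proves Theorem~\ref{thm:main}(b), and with it the last statement of (c). \qed

\subsection{The converse}\label{ssec:converse}

Let $M_j$ degenerate to $(q,\dot\theta)$. We show that, for large $j$, it is a translate of the surface given by a zero of $\cF$ at $(\tau_j,\beta_j)$, and that these zeros tend to $p^\circ$. Proposition~\ref{prop:necessary} then follows from~\eqref{eq:expand}. Passing to the limit in~\eqref{eq:necessary} shows that $(q,\dot\theta)$ is balanced. In the rigid case the zero is unique. So Theorem~\ref{thm:converse}(a) follows as well.

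\subsubsection{The conformal structure}

We use the fact that opening nodes gives local coordinates on the Deligne--Mumford compactification; see~\cite{HK14}. In our setting it reads as follows. \emph{Let $\Sigma_j$ be punctured Riemann surfaces. Suppose that an exhaustion of $\Sigma(0,p^\circ,p^\circ)$ minus its nodes is embedded in $\Sigma_j$ by $(1+o(1))$-quasiconformal maps that respect the punctures, and that the complement consists of one annulus for each node. Then for large $j$, $\Sigma_j$ can be identified with some $\Sigma(t,p,p')$, in such a way that $(t,p,p')\to(0,p^\circ,p^\circ)$ and the embeddings converge locally uniformly to the identity.}

The graphs in Definition~\ref{def:deg} provide such embeddings into $M_j$. The condition on the annuli says that the alternating orientations of the graphs extend over $M_j$. Hence $M_j$ is parameterized by some $\Sigma(t,p,p')$, and $x+\ii z\to\zeta$ on compact subsets of each sheet. After small translations of the sheets, $p$ and $d$ are normalized as in Section~\ref{ssec:ift}, and $d\to0$.

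The coordinate functions have no periods around the necks, so the residues of the Weierstrass forms in the necks are real. Their limits at the ends are determined by the directions $e_h$ and by the period. By uniqueness, the Weierstrass forms are $\Phi^x$, $-\tau\phi$ and $\Phi^z$ for some $\rho$ and $b$ that satisfy~\eqref{eq:res}. Since $x+\ii z\to\zeta$, we have $\rho\to0$, so $\sigma\to0$.

Moreover, $\Pi I$, $\Pi J$, $G$, $R$ and $R'$ all vanish. It remains to check that the unknowns lie in the neighborhood where the Implicit Function Theorem gives uniqueness.

\subsubsection{The sizes of the necks}

We first show that $b$ is bounded; a related bound for real-normalized differentials appears in~\cite{GKN19}. Suppose that $|b|:=\max|b_a|\to\infty$ along a subsequence, with the maximum attained at a fixed $a\in\gN_l$. Since $\Pi I=0$, for all $a'\in\gN_l$ we have
\[
b_{a'}\ln|t_{a'}|=b_a\ln|t_a|+O(|b|).
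\]
Both logarithms tend to $-\infty$. So all $b_{a'}$ have the same sign as $b_a$ for large $j$. Then $|b|\le n_l|c_l(\beta_j)|$, a contradiction.

Now~\eqref{eq:GR} applies. From $G=R=0$ we get $|t|+|\rho|=O(\eps+\sigma^2)$, hence $\sigma=O(\eps)$. From $G_a=0$ we also get $|t_a|\ge\eps b_a^2/5$. Therefore $b_a\ln(|t_a|/\eps)$ is bounded, and
\[
I_a=-b_a\Lambda+O(1).
\]
So $\Pi I=0$ gives $\Pi b\to0$, that is, $b\to c(\dot\theta)$.

Finally, $s=t/\eps$ and $r=\rho/\eps$ are bounded. By~\eqref{eq:GR}, we have $s\to c^2/4$ and $8\,\Pi\bar r+\Pi(\cR-\cR')\to0$. So all unknowns converge to their central values. For large $j$ they coincide with the solution of~\eqref{eq:system}, and $\cF=0$ because $R+R'=0$. \qed

\begin{thebibliography}{HMR09}

\bibitem[CCL23]{CCL23}
H.~Chen, P.~Connor, and K.~Li.
\newblock Catenoid limits of singly periodic minimal surfaces with Scherk-type ends.
\newblock {\em Pacific J. Math.}, 325, 2023. \texttt{arXiv:2206.08550}.

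\bibitem[Che21]{Che21}
H.~Chen.
\newblock Gluing Karcher--Scherk saddle towers II: Singly periodic minimal surfaces, 2021.
\newblock \texttt{arXiv:2107.06957}.

\bibitem[DM94]{DM94}
L.~van den Dries and C.~Miller.
\newblock On the real exponential field with restricted analytic functions.
\newblock {\em Israel J. Math.}, 85:19--56, 1994.

\bibitem[Fla80]{Fla80}
P.~Flajolet.
\newblock Combinatorial aspects of continued fractions.
\newblock {\em Discrete Math.}, 32:125--161, 1980.

\bibitem[GKN19]{GKN19}
S.~Grushevsky, I.~Krichever, and C.~Norton.
\newblock Real-normalized differentials: limits on stable curves.
\newblock {\em Russian Math. Surveys}, 74, 2019. \texttt{arXiv:1703.07806}.

\bibitem[HK14]{HK14}
J.~H. Hubbard and S.~Koch.
\newblock An analytic construction of the Deligne--Mumford compactification of the moduli space of curves.
\newblock {\em J. Differential Geom.}, 98:261--313, 2014.

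\bibitem[HMR09]{HMR09}
L.~Hauswirth, F.~Morabito, and M.~Rodr\'iguez.
\newblock An end-to-end construction for singly periodic minimal surfaces.
\newblock {\em Pacific J. Math.}, 241:1--61, 2009.

\bibitem[Kar88]{Kar88}
H.~Karcher.
\newblock Embedded minimal surfaces derived from Scherk's examples.
\newblock {\em Manuscripta Math.}, 62:83--114, 1988.

\bibitem[Li12]{Li12}
K.~Li.
\newblock {\em Singly-periodic minimal surfaces with Scherk ends near parallel planes}.
\newblock PhD thesis, Indiana University, 2012.

\bibitem[Mas76]{Mas76}
H.~Masur.
\newblock The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space.
\newblock {\em Duke Math. J.}, 43:623--635, 1976.

\bibitem[MR93]{MR93}
W.~H. Meeks, III and H.~Rosenberg.
\newblock The geometry of periodic minimal surfaces.
\newblock {\em Comment. Math. Helv.}, 68:538--578, 1993.

\bibitem[MRB06]{MRB06}
F.~Mart\'in and V.~Ramos Batista.
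\newblock The embedded singly periodic Scherk--Costa surfaces.
\newblock {\em Math. Ann.}, 336:155--189, 2006.

\bibitem[MV04]{MV04}
E.~Mukhin and A.~Varchenko.
\newblock Critical points of master functions and flag varieties.
\newblock {\em Commun. Contemp. Math.}, 6:111--163, 2004.

\bibitem[MW07]{MW07}
W.~H. Meeks, III and M.~Wolf.
\newblock Minimal surfaces with the area growth of two planes: the case of infinite symmetry.
\newblock {\em J. Amer. Math. Soc.}, 20:441--465, 2007.

\bibitem[OT95]{OT95}
P.~Orlik and H.~Terao.
\newblock The number of critical points of a product of powers of linear functions.
\newblock {\em Invent. Math.}, 120:1--14, 1995.

\bibitem[PT07]{PT07}
J.~P\'erez and M.~Traizet.
\newblock The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends.
\newblock {\em Trans. Amer. Math. Soc.}, 359:965--990, 2007.

\bibitem[Sil96]{Sil96}
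R.~Silvotti.
\newblock On a conjecture of Varchenko.
\newblock {\em Invent. Math.}, 126:235--248, 1996.

\bibitem[Tra01]{Tra01}
M.~Traizet.
\newblock Weierstrass representation of some simply-periodic minimal surfaces.
\newblock {\em Ann. Global Anal. Geom.}, 20:77--101, 2001.

\bibitem[Tra02]{Tra02}
M.~Traizet.
\newblock An embedded minimal surface with no symmetries.
\newblock {\em J. Differential Geom.}, 60:103--153, 2002.

\bibitem[Tra04]{Tra04}
M.~Traizet.
\newblock A balancing condition for weak limits of families of minimal surfaces.
\newblock {\em Comment. Math. Helv.}, 79:798--825, 2004.

\bibitem[Tra08]{Tra08}
M.~Traizet.
\newblock On the genus of triply periodic minimal surfaces.
\newblock {\em J. Differential Geom.}, 79:243--275, 2008.

\bibitem[Tra13]{Tra13}
M.~Traizet.
\newblock Opening infinitely many nodes.
\newblock {\em J. Reine Angew. Math.}, 684:165--186, 2013.

\bibitem[Var95]{Var95}
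A.~Varchenko.
\newblock Critical points of the product of powers of linear functions and families of bases of singular vectors.
\newblock {\em Compositio Math.}, 97:385--401, 1995.

\bibitem[Web98]{Web98}
M.~Weber.
\newblock On the Horgan minimal non-surface.
\newblock {\em Calc. Var. Partial Differential Equations}, 7:373--379, 1998.

\end{thebibliography}

\end{document}
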